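\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title{The fundamental groups of hyperelliptic Lefschetz fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which groups are fundamental groups of hyperelliptic Lefschetz fibrations over the sphere with a section. Besides the evident condition on presentations, there is exactly one obstruction, a form of the Hodge index theorem. For example, a finitely generated abelian group occurs if and only if its rank is at most two, while every finitely presented group occurs as a subgroup.
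\end{abstract}

\maketitle

\section{Introduction}

Every finitely presented group is the fundamental group of a Lefschetz fibration over $S^2$. This follows from the work of Gompf \cite{Go} and Donaldson \cite{Do}, and direct constructions were given by Amor\'os--Bogomolov--Katzarkov--Pantev \cite{ABKP} and Korkmaz \cite{Ko2}; see \cite{AC} for a recent refinement. These constructions do not preserve the class of \emph{hyperelliptic} fibrations, those of genus $g\ge2$ whose monodromy commutes with a hyperelliptic involution. Up to blowups, hyperelliptic fibrations are double covers of rational surfaces \cite{Fu,ST}. Their fundamental groups have been studied in the holomorphic case \cite{Xi,GPP}, and known examples include surface groups \cite{Ma,Ko1} and the groups $\Z\oplus\Z/n$ \cite{OS}. To our knowledge, the problem of deciding which groups occur has remained open. In this paper we solve it for fibrations with a section. The answer involves two notions.

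\begin{definition}\label{def:main}
An \emph{involutive presentation} of a group $\Gamma$ is a finite presentation with generators $x_1,\dots,x_s$, whose relators have even length and include $x_1^2,\dots,x_s^2$. The elements of even length then form a subgroup $\Gamma^+$ of index two. A relator is \emph{standard} if it has one of the forms
\begin{itemize}
\item[(I)] $uu'$, where $u$ and $u'$ are conjugates of generators;
\item[(II)] $v^2$, where $v$ is a word of odd length.
\end{itemize}
We say that $\Gamma$ satisfies the \emph{Hodge condition} if there is a class $\alpha\in H_4(\Gamma;\Q)$ such that the quadratic form $q_\alpha(w)=\langle w\cup w,\alpha\rangle$ on $H^2(\Gamma;\Q)$ is negative definite on a subspace of codimension at most one.
\end{definition}

\noindent (The Hodge condition holds with $\alpha=0$ whenever $\dim H^2(\Gamma;\Q)\le1$.)

\begin{theorem}\label{thm:main}
A group $G$ is the fundamental group of a hyperelliptic Lefschetz fibration over $S^2$ admitting a section if and only if $G\cong\Gamma^+$, where $\Gamma$ has an involutive presentation with at most one non-standard relator and satisfies the Hodge condition.
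\end{theorem}

Without a section we obtain slightly less: the answer is determined up to a central subgroup of order two.

\begin{theorem}\label{thm:nosection}
Let $G$ be the fundamental group of any hyperelliptic Lefschetz fibration over $S^2$. Then $G\cong\Gamma^+$, where $\Gamma$ has an involutive presentation with at most two non-standard relators and satisfies the Hodge condition. Moreover, for any such $\Gamma$, some central extension of $\Gamma^+$ by a group of order at most two is the fundamental group of a hyperelliptic Lefschetz fibration with a section.
\end{theorem}

For many familiar groups these results give a complete answer, whether or not a section is required.

\begin{corollary}\label{cor:abelian}
A finitely generated abelian group is the fundamental group of a hyperelliptic Lefschetz fibration over $S^2$ if and only if its rank is at most two. A right-angled Artin group is such a fundamental group if and only if its defining graph has at most one edge.
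\end{corollary}

\begin{corollary}\label{cor:examples}
All braid groups, and the even subgroups of all finitely generated Coxeter groups, are fundamental groups of hyperelliptic Lefschetz fibrations over $S^2$. Every finitely presented group embeds in the fundamental group of such a fibration.
\end{corollary}

The necessity of the conditions in Theorem~\ref{thm:main} is elementary. For the converse, the standard relators give a supply of symmetric Dehn twists, and we must fit these into a \emph{positive} factorization of the identity without killing anything else. It suffices to write the inverse of each twist as a positive product of allowed twists, a device familiar from the stable classification of Lefschetz fibrations \cite{Au1}. For non-separating twists this comes from a cabling formula, which extends the doubling formula that Kulikov used to realize groups by Hurwitz curves \cite{Ku}. For separating twists it can fail, and here the Hodge condition enters. We show that, after stabilization, the classes of these twists are values of a quadratic function. The Hodge condition then lets us write a positive definite form as a sum of squares, and this identity yields the required relation.

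Section~\ref{s:prelim} fixes notation and proves that the conditions are necessary. The cabling formula is in Section~\ref{s:cable}. In Section~\ref{s:cob} we construct a cobordism invariant of coloured braids, and in Section~\ref{s:pos} we use it to invert twists. The fibrations are assembled in Section~\ref{s:build}. Section~\ref{s:examples} contains the proofs of the corollaries and two questions.

\section{Preliminaries}\label{s:prelim}

\subsection{Braids and their lifts}\label{ss:lift}

A \emph{word} is a finite sequence of involutions in a group. The braid group $B_n$ acts on the right on words of length $n$, with $\sigma_i$ acting on the letters in positions $i,i+1$ by
\[
(a,b)\cdot\sigma_i=(aba,a).
\]
This action preserves the product of the letters. Thus $\sigma_i$ carries $a$ to the right \emph{over} $b$, and $\sigma_i^{-1}$ carries $b$ to the left over $a$; a letter which is carried over others does not change. Let $\xi=(\xi_1,\dots,\xi_n)$ be the tautological word in $F_n=\langle\xi_1,\dots,\xi_n\mid\xi_i^2\rangle$.

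\begin{definition}
Let $\gamma\in B_n$ and $\xi'=\xi\cdot\gamma$. The braid $\gamma\sigma_i\gamma^{-1}$ is a \emph{half-twist}, with \emph{relator} $\xi'_i\xi'_{i+1}$. If $I\subset\{1,\dots,n\}$ is an interval of odd cardinality, $3\le|I|<n$, and $\Delta_I^2$ is the full twist on the strands in $I$, then $\gamma\Delta_I^4\gamma^{-1}$ is a \emph{cluster twist}, with relator $(\prod_{i\in I}\xi'_i)^2$.
\end{definition}

Let $n=2g+1$, and let $\Sigma$ be the double cover of $S^2$ branched at $n$ points of a disc and at $\infty$, with deck transformation $\iota$. The orbifold fundamental group of the quotient is
\[
\Pi=\pi_1(\Sigma)\rtimes\langle\iota\rangle=\langle\xi_1,\dots,\xi_{n+1}\mid\xi_i^2,\ \xi_1\cdots\xi_{n+1}\rangle,\qquad\Pi^+=\pi_1(\Sigma).
\]
We use the standard properties of the lifting homomorphism (\cite{BH}; see also \cite[Section 2.2]{Au2}). A half-twist lifts to the positive Dehn twist along the preimage of its arc. By the chain relation, a cluster twist lifts to the positive Dehn twist along the preimage of a circle enclosing $|I|$ branch points. In both cases the relator represents the lifted curve in $\Pi^+$, up to conjugation in $\Pi$ and inversion. The square $\Delta^4$ of the full twist in $B_n$ lifts to the boundary twist of the preimage of the disc. Finally, the half-twist $\sigma_n$ exchanging the last point with $\infty$ also lifts to a Dehn twist, and it acts on $\Pi$ by the automorphism $\varphi$ given by $\xi_n\mapsto\xi_n\xi_{n+1}\xi_n$, $\xi_{n+1}\mapsto\xi_n$, and $\xi_i\mapsto\xi_i$ for $i<n$.

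The fundamental group of a Lefschetz fibration over $S^2$ with a section is the quotient of $\pi_1(\Sigma)$ by the normal closure of the vanishing cycles. In general one more relator is needed, since closing up the fibration adds one $2$-cell \cite{ABKP,GS}. As usual, we assume that no vanishing cycle is null-homotopic.

\begin{lemma}\label{l:lift}
Let $n\ge5$ be odd. Suppose that a positive power of $\Delta^4\in B_n$ is a product of half-twists and cluster twists, and let $R$ be the set of their relators. Then there is a hyperelliptic Lefschetz fibration with a section whose fundamental group is the even subgroup of $\Pi/\langle\!\langle R\cup\varphi(R)\rangle\!\rangle$.
\end{lemma}

\begin{proof}
The factorization lifts to a factorization of a power of the boundary twist, and so defines a hyperelliptic fibration with a section. Form the fiber sum of two copies, twisted by the lift of $\sigma_n$; its monodromy is a partial conjugation of that of the untwisted sum \cite[Section 2.4]{Au2}. The result is hyperelliptic. It has a section, because the gluing map of the fiber can be isotoped so as to match the sections of the summands. Its vanishing cycles are represented by $R\cup\varphi(R)$. They are $\iota$-invariant, so their normal closures in $\Pi^+$ and in $\Pi$ agree.
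\end{proof}

\subsection{The necessary conditions}

We use the following result of Fuller \cite{Fu} and Siebert--Tian \cite{ST}. If $X$ is a hyperelliptic Lefschetz fibration over $S^2$, then a blowup $\hat X$ of $X$ is a branched double cover of a blowup $Y$ of an $S^2$-bundle over $S^2$, and the deck transformation restricts to the hyperelliptic involution on a smooth fiber.

\begin{proposition}\label{p:nec}
If $X$ is a hyperelliptic Lefschetz fibration over $S^2$, then $\Gamma=\pi_1(X)\rtimes\langle\iota\rangle$ satisfies the Hodge condition and has an involutive presentation with $\Gamma^+=\pi_1(X)$ and at most two non-standard relators. If $X$ has a section, one non-standard relator suffices.
\end{proposition}

\begin{proof}
Take a fixed point of $\iota$ in a smooth fiber as base point, so that $\Gamma$ is a quotient of $\Pi$. Each vanishing cycle is isotopic to an $\iota$-invariant curve. Such a curve is the preimage of an arc joining two branch points, or of a circle enclosing an odd number of them, so it gives a relator of type (I) or (II). The remaining relators are the $\xi_i^2$, the product $\xi_1\cdots\xi_{n+1}$, and one more if there is no section.

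Let $\alpha$ be the image of $[\hat X]$ under $\hat X\to B\Gamma^+\to B\Gamma$. The map $H^2(\Gamma;\Q)\to H^2(\hat X;\Q)$ is injective, and its image consists of $\iota$-invariant classes. Hence $(H^2(\Gamma;\Q),q_\alpha)$ embeds in $H^2(Y;\Q)$ equipped with twice its intersection form. Since $b^+(Y)=1$, the orthogonal complement of a class of positive square in $H^2(Y;\Q)$ is a negative definite hyperplane. Intersecting it with $H^2(\Gamma;\Q)$ gives the Hodge condition.
\end{proof}

\subsection{Words and admissible twists}\label{ss:words}

From now until Section~\ref{s:build}, $\Gamma$ is a group with an involutive presentation. We denote by $C$ the set of conjugates of its generators $x_1,\dots,x_s$, and all words have letters in $C$ unless stated otherwise.

We write $\beta\colon W\to W'$ if $W\cdot\beta=W'$, and $W\sim W'$ if such a braid exists. The stabilizer of $W$ is $\Aut(W)$. Concatenation of words is written $WV$, and the corresponding juxtaposition of braids is $\beta\otimes\gamma$. The full twist on the strands of $W$ is $\Delta_W^2$; it conjugates all letters by the product of $W$. A word is \emph{balanced} if its product is $1$. If $W$ is balanced then $WV\sim VW$ for all $V$, by carrying $W$ over $V$. A \emph{cluster} is a word $B$ of odd length at least $3$ whose product has order two, and we then set $t_B=\Delta_B^4\in\Aut(B)$.

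A half-twist or cluster twist is \emph{admissible} for $W$ if its relator is killed by the homomorphism $F_n\to\Gamma$ taking $\xi$ to $W$. Admissible twists belong to $\Aut(W)$. They remain admissible under $\beta\mapsto\beta\otimes1$ and under conjugation by any braid $W\to W'$. In particular the admissible half-twists generate a normal subgroup $H(W)$ of $\Aut(W)$.

A word is \emph{full} if for each $i$ it contains $(x_i,x_i)$ as a pair of consecutive letters. The next lemma is a version of a standard argument of Conway and Parker (see the appendix of \cite{FV}).

\begin{lemma}\label{l:full}
Let $\tau$ be full and let $W$ be any word. For all large $l$ there is a word $W'$ with $\tau^l\sim WW'$.
\end{lemma}

\begin{proof}
A pair $(y,y)$ is balanced, so it can be moved freely. If $z$ is another letter of the word, place the pair just after $z$ and carry $z$ over it. This replaces the pair by $(zyz,zyz)$ and changes nothing else. Keep one copy of $\tau$ intact; its letters generate $\Gamma$. Taking pairs from the other copies, we obtain $\tau^l\sim(y_1,y_1)\cdots(y_m,y_m)V$, where $W=(y_1,\dots,y_m)$. Now carry one letter of each pair to the front, in order.
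\end{proof}

\section{A cabling formula}\label{s:cable}

\begin{lemma}\label{l:cable}
Let $W$ be a word of length $m$, let $d\ge2$ and $n=dm$, and let $\Delta_a^2\in B_n$ be the full twist on the $a$th copy of $W$ in $W^d$.
\begin{itemize}
\item[(i)] There is a product $h$ of half-twists admissible for $W^d$ such that
\[
\Delta^2=h\prod_{a=1}^d(\Delta_a^2)^d,\qquad\Delta^4=h^2\prod_{a=1}^d(\Delta_a^4)^d .
\]
The relators of the factors of $h$ include conjugates of all $\xi_i\xi_{i+m}$, $1\le i\le n-m$. One of the factors is $p_1=(\sigma_1\cdots\sigma_{m-1})\sigma_m(\sigma_1\cdots\sigma_{m-1})^{-1}$.
\item[(ii)] For $\beta\in\Aut(W)$, the braids $\beta\otimes1$ and $1\otimes\beta$ agree in $\Aut(WW)/H(WW)$.
\end{itemize}
\end{lemma}

\begin{proof}
Set $\delta=\sigma_1\cdots\sigma_{n-1}$ and $\epsilon_a=\sigma_{(a-1)m+1}\cdots\sigma_{am-1}$. Then $\delta^n=\Delta^2$ and $\epsilon_a^m=\Delta_a^2$, and the $\epsilon_a$ commute with each other. With $p_a=\epsilon_a\sigma_{am}\epsilon_a^{-1}$ we have
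\[
\delta=\epsilon_1\sigma_m\epsilon_2\sigma_{2m}\cdots\epsilon_d=p\,\epsilon,\qquad p=p_1\cdots p_{d-1},\quad\epsilon=\epsilon_1\cdots\epsilon_d .
\]
Expanding $\epsilon^j=(p^{-1}\delta)^j$ gives
\begin{equation}\label{eq:cable}
\delta^j=h_j\,\epsilon^j,\qquad h_j=(\delta^{j-1}p\,\delta^{1-j})\cdots(\delta p\,\delta^{-1})\,p .
\end{equation}
The braid $\epsilon_a$ carries the first letter of the $a$th block over the rest of that block, so the relator of $p_a$ is $\xi_{(a-1)m+1}\xi_{am+1}$. The braid $\delta$ acts on any word by a cyclic shift followed by a simultaneous conjugation. Hence the relator of $\delta^jp_a\delta^{-j}$ is conjugate to $\xi_i\xi_{i+m}$, where $i=(a-1)m+1+j$ and indices are taken modulo $n$. These half-twists are admissible because $W^d$ is $m$-periodic.

Taking $j=n$ in \eqref{eq:cable} gives the first formula of (i). The second follows because $\Delta^2$ is central, so that $h$ commutes with $\prod(\Delta_a^2)^d$.

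For (ii), take $d=2$ and $j=m$, so that $\delta^m=h_m\Delta_1^2\Delta_2^2$. Since $\delta\sigma_i\delta^{-1}=\sigma_{i+1}$ for $i\le n-2$, conjugation by $\delta^m$ takes $\beta\otimes1$ to $1\otimes\beta$. The two full twists commute with $\beta\otimes1$. Therefore $h_m(\beta\otimes1)h_m^{-1}=1\otimes\beta$, and $h_m\in H(WW)$.
\end{proof}

\section{A cobordism invariant of coloured braids}\label{s:cob}

In this section $\tau$ is any full cluster.

\subsection{The stable class of a braid}

Define
\[
\GG=\varinjlim_k\ \Aut(\tau^k)/H(\tau^k),
\]
where the maps are $\beta\mapsto\beta\otimes1$. This group is abelian. Indeed, by Lemma~\ref{l:cable}(ii) we may replace $\beta\otimes1$ by $1\otimes\beta$, which commutes with $\gamma\otimes1$. Consequently, if $U\sim\tau^l$ then there is a canonical homomorphism $\Aut(U)\to\GG$, independent of the braid used to identify $U$ with $\tau^l$.

Given any word $W$ and $\beta\in\Aut(W)$, use Lemma~\ref{l:full} to choose $W'$ with $WW'\sim\tau^l$ and $l$ even. Let $[\beta]\in\GG$ be the image of $\beta\otimes1\in\Aut(WW')$.

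\begin{lemma}\label{l:class}
The class $[\beta]$ does not depend on the choices. It defines a homomorphism $\Aut(W)\to\GG$ which vanishes on $H(W)$. Moreover $[\gamma^{-1}\beta\gamma]=[\beta]$ for any $\gamma\colon W\to V$, and $[\beta\otimes1]=[1\otimes\beta]=[\beta]$.
\end{lemma}

\begin{proof}
Let $W''$ be a second choice, and consider $U=WW'WW''$. The first choice gives the image of $\beta$ acting on the first copy of $W$ in $U$. The words $WW'$ and $WW''$ are balanced and can be interchanged, so the second choice gives the image of $\beta$ acting on the second copy. Carry the second copy to the left over $W'$, so that the two copies are adjacent, and apply Lemma~\ref{l:cable}(ii). This proves independence. The other properties follow from the definition; for the last one, carry $W$ to the front over the letters preceding it.
\end{proof}

Lemma~\ref{l:cable}(i) with $d=2$ shows that for every cluster $B$,
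\begin{equation}\label{eq:double}
[\Delta^2_{BB}]=2[t_B].
\end{equation}

\subsection{Cobordism invariance}

A \emph{colouring} of a cooriented submanifold of codimension two is a homomorphism from the fundamental group of its complement to $\Gamma$ which sends meridians into $C$. Links in $S^3$ avoid the base point $\infty$, and cobordisms in $S^3\times[0,1]$ avoid $\{\infty\}\times[0,1]$. A coloured link diagram has an element of $C$ on each arc, subject to the Wirtinger relations. The closure of $\beta\in\Aut(W)$ is coloured by $W$.

\begin{proposition}\label{p:cob}
If the closures of $\beta\in\Aut(W)$ and $\beta'\in\Aut(W')$ are related by a coloured oriented cobordism, then $[\beta]=[\beta']$.
\end{proposition}

\begin{proof}
We express $[\beta]$ as a state sum, in the manner of the shadow cocycle invariants of \cite{FRS,CKS}.

Let $M$ be the monoid of words modulo $\sim$. For each $\mu\in M$ choose a representative word $w_\mu$, and for each $y\in C$ choose a braid $b(\mu,y)\colon w_\mu y\to w_{\mu y}$. Composing these, one letter at a time, gives braids $b(\mu,V)\colon w_\mu V\to w_{\mu V}$ for all words $V$. For $\gamma\colon V\to V'$ set
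\[
\Theta(\mu,\gamma)=\bigl[\,b(\mu,V)^{-1}\,(1\otimes\gamma)\,b(\mu,V')\,\bigr]\in\GG .
\]
This is additive under composition of braids. Let $\theta(\mu;y,z)$ be its value for $\sigma_1\colon(y,z)\to(yzy,y)$. By Lemma~\ref{l:class} we have $\theta(\mu;y,y)=0$, and for $\sigma_i$ acting on $(y_1,\dots,y_n)$,
\begin{equation}\label{eq:local}
\Theta(\mu,\sigma_i)=\theta(\mu y_1\cdots y_{i-1};\,y_i,y_{i+1}).
\end{equation}

Now consider a coloured oriented diagram whose regions are labelled by elements of $M$, so that crossing a downward strand of colour $y$ from left to right multiplies the label on the right by $y$. Rotate each crossing so that both strands point down, and let $\mu$ be the label on its left. If the crossing looks like $\sigma_1$, with colours $(y,z)$ on top, give it weight $\theta(\mu;y,z)$. If it looks like $\sigma_1^{-1}$, with colours $(y,z)$ at the bottom, give it weight $-\theta(\mu;y,z)$. By \eqref{eq:local}, the total weight of the diagram of a braid $\gamma$ with leftmost label $\mu$ is $\Theta(\mu,\gamma)$. In particular the closure of $\beta\in\Aut(W)$ has total weight $[\beta]$.

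The total weight is unchanged by Reidemeister moves. The crossing in a first move has weight $\pm\theta(\mu;y,y)=0$. The two crossings in a second move have the same data $(\mu;y,z)$ and opposite signs. For the third move $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$, invariance holds because $\Theta(\mu,\gamma)$ depends only on the braid. The other oriented third moves follow from this one and second moves \cite{Po}. Births, deaths and saddles involve no crossings, so they do not change the weight either.

A coloured cobordism is described by a finite sequence of coloured diagrams related by such moves \cite{CS}. It remains to label their regions compatibly. The class $t\in M$ of $\tau^2$ is central, and every element of $M$ divides a power of $t$ by Lemma~\ref{l:full}. Hence $S=M[t^{-1}]$ is a group. Since $yz=(yzy)y$ in $M$, each diagram has a unique labelling by $S$ with unbounded region labelled $1$, and consecutive labellings agree outside the disc where the move takes place. Only finitely many labels, and finitely many equations between them, are involved. After multiplying all labels by a large power of $t$, we can therefore represent them by elements of $M$ which satisfy the same equations in $M$.
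\end{proof}

\section{The Hodge condition and positivity}\label{s:pos}

We now assume that $\Gamma$ satisfies the Hodge condition and has at most one non-standard relator. We write this relator as a word $r$ of even length in the generators, possibly empty.

\subsection{A classifying space}

The following space is a variant of those used for coloured links in \cite{FRS} and for Hurwitz spaces in \cite{EVW}. Let $c_1,\dots,c_\nu$ be the conjugacy classes in $C$, and let $L_j$ be the component of the free loop space of $B\Gamma$ corresponding to $c_j$. Set
\[
A=B\Gamma\ \cup\ \coprod_j\,(D^2\times L_j),
\]
attached by the evaluation maps $S^1\times L_j\to B\Gamma$. Since $C$ generates $\Gamma$, the space $A$ is simply connected.

A map from a manifold to $A$ can be made transverse to the cores $\{0\}\times L_j$ by perturbing its $D^2$-coordinates. The preimage of the cores is then a framed submanifold of codimension two. It is coloured, because the complement of the cores retracts onto $B\Gamma$. Conversely, a colouring determines up to homotopy a map from the exterior of a framed submanifold $N$ to $B\Gamma$. On the boundary $S^1\times N$ this is adjoint to a map $N\to\coprod L_j$, so it extends canonically to a map $D^2\times N\to A$. Thus, as in the Pontryagin--Thom construction, $\pi_k(A)$ is the group of cobordism classes of framed coloured submanifolds of $S^k$.

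In particular a balanced word $W$, viewed as a colouring of positively cooriented points in $S^2$, defines a class $\cl W\in\pi_2(A)=H_2(A)$. This class is additive, and it is invariant under braiding and under simultaneous conjugation. Let $e_j=\cl{(y,y)}$ for $y\in c_j$. Adding the pair $(y,y)$ next to a negatively cooriented point of colour $y$, and cancelling two points along an arc, makes that point positive. Hence:
\begin{equation}\label{eq:positive}
\text{for each }v\in\pi_2(A)\text{ there are }a_j\ge0\text{ and }W\text{ with }v+\textstyle\sum a_je_j=\cl W .
\end{equation}
The group $H_2(A,B\Gamma)\cong\Z^\nu$ records the intersection numbers with the cores, and $e_j$ maps to twice the $j$th basis vector. Therefore
\[
H_2(A;\Q)=V\oplus\Q e_1\oplus\dots\oplus\Q e_\nu,
\]
where $V$ is the image of the finite-dimensional space $H_2(\Gamma;\Q)$.

We regard elements of $\Sym^2H_2(A;\Q)$ as quadratic forms on $H^2(A;\Q)$. Let $\eta\colon S^3\to S^2$ be the Hopf map. Whitehead's exact sequence \cite{Wh} implies that, for a simply connected space, there is a linear map
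\[
\Sym^2H_2(A;\Q)\to\pi_3(A)\otimes\Q,\qquad v^2\mapsto v\circ\eta\quad(v\in\pi_2(A)),
\]
which vanishes on the forms $w\mapsto\langle w\cup w,a\rangle$, $a\in H_4(A;\Q)$. Let $q\in\Sym^2V$ be the form obtained in this way from the image of the class $\alpha$ in the Hodge condition. As a form on $V^*\subset H^2(\Gamma;\Q)$, it is the restriction of $q_\alpha$.

\subsection{The choice of $\tau$}\label{ss:tau}

By the Hodge condition, $q$ is negative definite on the annihilator in $V^*$ of some $v_0\in V$. After rescaling $v_0$, we can use \eqref{eq:positive} to find a balanced word $W_0$ such that the $V$-component of $\cl{W_0}$ is $v_0$.

We now modify the presentation without changing $\Gamma$ or $C$. First we add the letters of $W_0$ to the generators, together with standard relators defining them. Next we add the standard relators $x_i\cdot rx_ir^{-1}$ and $(x_1r)^2$. If $\Gamma_1$ denotes the group defined by the standard relators alone, then $r$ is now central in $\Gamma_1$, $r^2=1$, and $\Gamma=\Gamma_1/\langle r\rangle$. Define
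\[
\tau=W_0^{2N}\,\tau_0,\qquad\tau_0=(x_1,x_1,\dots,x_s,x_s)\,r\,(x_1).
\]
This is a full cluster all of whose letters are generators. Its last letter is $x_1$, its product in $\Gamma$ is $x_1$, and its product in $\Gamma_1$ is $rx_1$. Let
\[
Z=\cl{\tau^2}=4N\cl{W_0}+\cl{\tau_0^2}.
\]
We fix $N$ so large that $q$ is negative definite on the annihilator in $V^*$ of the $V$-component of $Z$. If $v_0\ne0$ this is possible because definiteness is an open condition, and if $v_0=0$ any $N$ will do.

The form $-q$ is then positive definite on the common kernel of $Z,e_1,\dots,e_\nu$ in $H^2(A;\Q)$. Hence for a large integer $\Lambda$ the form
\begin{equation}\label{eq:Phi}
\Phi=\Lambda\Bigl(Z^2+\sum_je_j^2\Bigr)-q
\end{equation}
is positive definite on all of $H^2(A;\Q)$.

\begin{proposition}\label{p:relation}
For every cluster $B$ there are clusters $B_1,\dots,B_p$ and positive integers $n_0,\dots,n_p,n'$ such that, in $\GG$,
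\[
n_0[t_B]+n_1[t_{B_1}]+\dots+n_p[t_{B_p}]=n'[t_\tau].
\]
\end{proposition}

\begin{proof}
Let $u=\cl{BB}$. For small rational $\varepsilon>0$ the form $\Phi-\varepsilon u^2$ is positive definite. Diagonalizing it over $\Q$, we write
\[
\Phi-\varepsilon u^2=\sum_i\lambda_iv_i^2,\qquad\lambda_i\in\Q_{>0},\quad v_i\in\pi_2(A).
\]
By \eqref{eq:positive}, each $\pm v_i$ is a difference $\cl{W_2}-\cl{W_1}$ of classes of balanced words. By Lemma~\ref{l:full}, $\tau^{2l}\sim W_1W_1'$ for large $l$, and then $lZ\pm v_i=\cl{W_2W_1'}$. So we can fix $l$ and balanced words $W_i^\pm$ with $\cl{W_i^\pm}=lZ\pm v_i$. The words $B_i^\pm=\tau W_i^\pm$ are clusters, and
\[
u_i^\pm:=\cl{B_i^\pm B_i^\pm}=Z+2\cl{W_i^\pm}=(2l+1)Z\pm2v_i .
\]
Since $(u_i^+)^2+(u_i^-)^2=2(2l+1)^2Z^2+8v_i^2$, equation \eqref{eq:Phi} gives
\[
\varepsilon u^2+\sum_i\frac{\lambda_i}8\bigl((u_i^+)^2+(u_i^-)^2\bigr)=\Lambda'Z^2+\Lambda\sum_je_j^2-q
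\]
for some rational $\Lambda'>0$. Apply Whitehead's map, which kills $q$, and multiply by a positive integer to clear denominators and torsion. We obtain an equality in $\pi_3(A)$ between a combination of $u\circ\eta$ and the $u_i^\pm\circ\eta$, and a combination of $Z\circ\eta$ and the $e_j\circ\eta$. All coefficients are positive integers.

Choose the sign of $\eta$ so that $m$ Hopf fibers form the closure of the positive full twist on $m$ strands, with axis the fiber over the base point. Then $\cl W\circ\eta$ is represented by the closure of $\Delta_W^2$, coloured by $W$. A sum of such classes is represented by the split union of these links, which is the closure of the juxtaposed braids. The two sides of our equality thus give coloured closed braids which are cobordant, and by Proposition~\ref{p:cob} they have the same class in $\GG$. By \eqref{eq:double}, the terms $u$, $u_i^\pm$ and $Z$ contribute $2[t_B]$, $2[t_{B_i^\pm}]$ and $2[t_\tau]$. The term $e_j$ contributes the class of the square of an admissible half-twist, which is zero.
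\end{proof}

\subsection{Inverting the twists}

For odd $k\ge3$, let $\Pos_k\subset\Aut(\tau^k)$ be the monoid generated by the admissible twists and the central element $\Delta_{\tau^k}^{-4}$. It is invariant under conjugation. If a twist occurs in a factorization of a power of $\Delta^4_{\tau^k}$ into admissible twists, then its inverse lies in $\Pos_k$, as one sees by permuting the factors cyclically. Conversely, if $t$ is admissible and $t^{-1}\in\Pos_k$, then $t$ occurs in such a factorization.

For a cluster $W$ and $d\ge2$, the second formula of Lemma~\ref{l:cable}(i) is a factorization of $\Delta^4$ into twists admissible for $W^d$. Taking $W=\tau$ and then $W=\tau^k$, we find that
\begin{equation}\label{eq:pos}
(t_\tau\otimes1)^{-1}\in\Pos_k,\qquad\Pos_k\otimes1\subset\Pos_{kd}\quad\text{for odd }d\ge3 .
\end{equation}

\begin{proposition}\label{p:invert}
Let $k\ge3$ be odd and let $t$ be a twist admissible for $\tau^k$. Then $(t\otimes1)^{-1}\in\Pos_{kd}$ for some odd $d\ge3$.
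\end{proposition}

\begin{proof}
First suppose that $t$ is a half-twist; we show that $d=3$ works. Choose $\gamma\colon\tau^k\to B$ with $\gamma^{-1}t\gamma=\sigma_1$, and use $\gamma\otimes\gamma\otimes\gamma$ to identify $\tau^{3k}$ with $B^3$. The half-twist $p_1$ occurs in the factorization of $\Delta^4$ given by Lemma~\ref{l:cable}(i) for $B^3$, so its inverse lies in $\Pos_{3k}$. The arcs of $\sigma_1$ and $p_1$ meet only in a common end point, so $\sigma_1p_1\sigma_1=p_1\sigma_1p_1$. Both braids lie in $\Aut(B^3)$, so they are conjugate in that group. This proves the claim.

Now suppose that $t$ is a cluster twist, so that $[t]=[t_B]$ for some cluster $B$. By Lemma~\ref{l:full}, each class $[t_{B_i}]$ in Proposition~\ref{p:relation} is represented by a cluster twist admissible for a power of $\tau$. By the definition of $\GG$, for a large odd multiple $l$ of $k$ the relation of that proposition takes the form
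\[
(t\otimes1)\,P=(t_\tau\otimes1)^{n'}h\qquad\text{in }\Aut(\tau^l),
\]
where $P$ is a product of admissible cluster twists and $h\in H(\tau^l)$. Thus
\[
(t\otimes1)^{-1}=P\,h^{-1}\,(t_\tau\otimes1)^{-n'}.
\]
The first and last factors lie in $\Pos_l$. By the case of half-twists, $H(\tau^l)\otimes1\subset\Pos_{3l}$. Using \eqref{eq:pos}, we conclude that $(t\otimes1)^{-1}\in\Pos_{3l}$.
\end{proof}

\section{Constructing the fibration}\label{s:build}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The conditions are necessary by Proposition~\ref{p:nec}. Conversely, let $\Gamma$ satisfy them, and let $\Gamma_1$, $r$ and $\tau$ be as in Section~\ref{ss:tau}.

We first find a finite set $\mathcal T$ of twists admissible for $\tau^k$, with $k$ large and odd, whose relators present $\Gamma_1$. Let $m$ be the length of $\tau^k$. Whenever positions $i<j$ of $\tau^k$ carry the same generator, include the half-twist
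\[
(\sigma_i\cdots\sigma_{j-2})\,\sigma_{j-1}\,(\sigma_i\cdots\sigma_{j-2})^{-1},
\]
whose relator is $\xi_i\xi_j$. Modulo these relators $F_m$ becomes $\Gamma_0=\langle x_1,\dots,x_s\mid x_i^2\rangle$, and $\xi$ becomes $\tau^k$, viewed as a word in $\Gamma_0$. Now apply Lemma~\ref{l:full} to the group $\Gamma_0$. For each relator $uu'$ of type (I), some braid turns $\tau^k$ into a word beginning with $(u,u')$. This gives a half-twist whose relator becomes $uu'$ in $\Gamma_0$. Similarly, each relator $v^2$ of type (II) with $v$ of length at least $3$ comes from a cluster twist. These twists are admissible because their relators hold in $\Gamma$, and we include them in $\mathcal T$.

By Proposition~\ref{p:invert} and \eqref{eq:pos}, there is an odd $d\ge3$ such that each $t\otimes1$, $t\in\mathcal T$, occurs in a factorization of a power of $\Delta^4$ into twists admissible for $\tau^{kd}$. Multiply all these factorizations together, and also multiply by the factorization of Lemma~\ref{l:cable}(i) for $(\tau^k)^d$. Let $R$ be the set of relators of the resulting factorization, let $n=dm$, and set
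\[
\Gamma'=\Pi/\langle\!\langle R\cup\varphi(R)\rangle\!\rangle .
\]
By Lemma~\ref{l:lift}, it suffices to find a parity-preserving isomorphism $\Gamma'\cong\Gamma$.

Define $\rho\colon\Pi\to\Gamma$ by sending $(\xi_1,\dots,\xi_n)$ to $\tau^{kd}$ and $\xi_{n+1}$ to $x_1$. This is well defined since the product of $\tau^{kd}$ is $x_1$. It kills $R$ by admissibility. Since $\rho(\xi_n)=\rho(\xi_{n+1})=x_1$, we have $\rho\circ\varphi=\rho$, so $\rho$ also kills $\varphi(R)$. Hence $\rho$ descends to $\Gamma'$.

In $\Gamma'$ the relators from Lemma~\ref{l:cable}(i) give $\xi_i=\xi_{i+m}$ for $i\le n-m$. Together with the relators of $\mathcal T$, they show that there is a surjection $\Gamma_1\to\Gamma'$ which takes the $i$th letter of $\tau^{kd}$ to $\xi_i$. Its composition with $\rho$ is the natural map $\Gamma_1\to\Gamma$, so we only need to check that $r=1$ in $\Gamma'$. On the one hand,
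\[
\xi_{n+1}=(\xi_1\cdots\xi_n)^{-1}=(rx_1)^{-kd}=rx_1 .
\]
On the other hand, both $\xi_{n-m}\xi_n$ and $\varphi(\xi_{n-m}\xi_n)=\xi_{n-m}\xi_n\xi_{n+1}\xi_n$ are trivial in $\Gamma'$, so $\xi_{n+1}=\xi_n=x_1$. Therefore $r=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nosection}]
The first statement is Proposition~\ref{p:nec}. For the second, let $r,r'$ be the non-standard relators. As in Section~\ref{ss:tau}, add standard relators which make $r$ and $r'$ central and of order at most two. Omitting $r'$ then gives a central extension $\tilde\Gamma$ of $\Gamma$ by a group of order at most two, with one non-standard relator. The map $\tilde\Gamma\to\Gamma$ induces isomorphisms on rational homology and cohomology, so $\tilde\Gamma$ satisfies the Hodge condition. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Examples and questions}\label{s:examples}

We begin with a convenient obstruction.

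\begin{lemma}\label{l:cup}
If $G$ is the fundamental group of a hyperelliptic Lefschetz fibration over $S^2$, then the cup product $\Lambda^2H^1(G;\Q)\to H^2(G;\Q)$ has rank at most one.
\end{lemma}

\begin{proof}
Write $G=\Gamma^+$ as in Theorem~\ref{thm:nosection}, and identify $H^*(\Gamma;\Q)$ with the $\Gamma/G$-invariant part of $H^*(G;\Q)$. Since $\Gamma$ is generated by involutions, $H^1(\Gamma;\Q)=0$. So $\Gamma/G$ acts by $-1$ on $H^1(G;\Q)$, and products of two classes of degree one lie in $H^2(\Gamma;\Q)$. By the Hodge condition, a subspace on which $q_\alpha$ vanishes has dimension at most one. Hence two such products with a common factor are linearly dependent.

Now suppose that $ab$ and $cd$ are both nonzero. If one of $ac$, $ad$, $bc$, $bd$ is nonzero, it is proportional to both $ab$ and $cd$. Otherwise $ab\cdot cd=-ac\cdot bd=0$, so $q_\alpha$ vanishes on the span of $ab$ and $cd$. In either case $ab$ and $cd$ are proportional.
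\end{proof}

For the existence statements, let $\bar w$ denote a word $w$ in letters $a_i^{\pm1}$ read backwards, and call $w$ a palindrome if $w=\bar w$ as words.

\begin{lemma}\label{l:pal}
Suppose that $\dim H^2(G;\Q)\le1$, and that $G$ has a finite presentation in which each relation either equates two palindromes or has the form $w=\bar w$. Then $G$ is the fundamental group of a hyperelliptic Lefschetz fibration with a section.
\end{lemma}

\begin{proof}
Inverting all generators $a_i$ sends $w$ to $\bar w^{-1}$, so it defines an automorphism of $G$. The corresponding semidirect product $\Gamma=G\rtimes\langle x_0\rangle$ is generated by the involutions $x_0$ and $x_i=a_ix_0$. If $p$ is a palindrome, then $px_0$ is conjugate to one of these generators in the free product of the groups $\langle x_i\rangle$. So a relation $p=p'$ is equivalent to the relator $(px_0)(p'x_0)$, of type (I). A relation $w=\bar w$ is equivalent to the relator $(wx_0)^2$, of type (II). Finally, $\dim H^2(\Gamma;\Q)\le1$, so Theorem~\ref{thm:main} applies.
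\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:abelian}]
For an abelian group of rank $k$, both the rank of the cup product and $\dim H^2(G;\Q)$ equal $\binom k2$. For a right-angled Artin group, both equal the number of edges. The relations $a_ia_j=a_ja_i$ and $a_i^m=1$ are of the kinds allowed in Lemma~\ref{l:pal}. The result follows from Lemmas~\ref{l:cup} and~\ref{l:pal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
Lemma~\ref{l:pal} applies to Artin's presentation of $B_n$, since $H^2(B_n;\Q)=0$ \cite{Ar}. In a Coxeter group the relators $(x_ix_j)^m$ are of type (I), and the rational cohomology vanishes in positive degrees \cite[Chapter 15]{Da}, so Theorem~\ref{thm:main} applies.

Every finitely presented group embeds in a finitely presented acyclic group $K$ \cite{BDH}. Let $\Gamma=(K\times K)\rtimes\Z/2$, where $\Z/2$ exchanges the factors. Then $\Gamma$ has the integral homology of $\Z/2$. Since $K$ is perfect, $\Gamma$ is generated by finitely many conjugates $x_i=w_ix_1w_i^{-1}$ of the exchange $x_1$. Choose a finite presentation on these generators, with relators $r_k$. Let $\Gamma_1$ be defined by the standard relators $x_i^2$, $x_i\cdot w_ix_1w_i^{-1}$ and $x_i\cdot r_kx_ir_k^{-1}$. It is a central extension of $\Gamma$, with kernel $J$ say, and $H_1(\Gamma_1)=\Z/2$. The exact sequence
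\[
0=H_2(\Gamma)\to J\to H_1(\Gamma_1)\to H_1(\Gamma)\to0
\]
shows that $J=0$. So $\Gamma$ has a presentation with only standard relators, and $\Gamma^+=K\times K$ is realized by Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
Neither condition in Theorem~\ref{thm:main} can be dropped. The groups $\Z^3$ and $\Z^2*\Z^2$ are even subgroups of groups with only standard relators, but they are excluded by Lemma~\ref{l:cup}. For a finite group the Hodge condition is automatic. Yet the non-abelian group of order $21$ does not occur: all of its automorphisms act trivially on its abelianization $\Z/3$, whereas the odd elements of a group generated by odd involutions act by $-1$ on the abelianization of the even subgroup.
\end{remark}

Our construction always produces a section, and it gives no control over the genus. This leaves two problems.

\begin{question}
Which groups satisfying the Hodge condition and requiring two non-standard relators arise from hyperelliptic fibrations without a section?

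Which of the groups in Theorem~\ref{thm:main} occur in a given genus? In particular, does a non-abelian group occur in genus two?
\end{question}

\end{document}
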